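\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\sqeq}{\sqsubseteq}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin},1}}

\begin{document}
\title{On least factorizations in power monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a monoid, and let $\Pf(H)$ be the monoid of finite subsets of $H$
that contain the identity, multiplied setwise. Cossu and Tringali found
necessary and sufficient conditions for minimal factorizations into
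irreducibles to be unique in $\Pf(H)$.

We give a short, self-contained proof of their theorem. Uniqueness means that
every set has a least factorization, one whose factors appear in all the
others. In this form, the necessity of the conditions follows from three uses
of one elementary test, and their sufficiency from concatenating two least
factorizations.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

A basic question about a monoid is whether its elements decompose uniquely into
irreducible factors. Without cancellativity the question needs some care,
because a factorization can often be padded with further factors that leave its
value unchanged. One therefore asks for uniqueness only among the
\textit{minimal} factorizations, introduced by Antoniou and Tringali
\cite{AT} and developed by Cossu and Tringali \cite{CT23}. A monoid with unique
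minimal factorizations is called UmF.

Power monoids, whose arithmetic has been studied since the work of Fan and
Tringali \cite{FT}, are a main source of examples for this theory; see
\cite{Survey} for a survey. If $H$ is a monoid with identity $1$, its
\evid{reduced power monoid} $\Pf(H)$ consists of the finite sets
$X \subseteq H$ with $1 \in X$, under the product
\[
XY := \{xy : x \in X,\ y \in Y\}.
\]
The main theorem of Cossu and Tringali's paper \cite[Theorem 3.6]{CT} reduces
the question of when $\Pf(H)$ is UmF to the case where $H$ is
\textit{almost-breakable} (Definition~\ref{def:breakable}). It leads to an
explicit answer for commutative $H$.

Their proof, the only one we know of, works with minimal factorizations
directly. For necessity, it compares lengths to exclude elements of order at
least $4$, and excludes order $3$ by a second argument. It then invokes the
Dedekind-finiteness of periodic monoids, and treats separately the number of
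units and their action on non-units. For sufficiency, it locates a
distinguished factor in a minimal factorization, shows that this factor is not
repeated, and shows that deleting it preserves minimality.

Here we prove the same theorem by working with \textit{least} factorizations,
so that no particular word ever has to be checked for minimality. All the
structural conditions on $H$ come from one test (Lemma~\ref{lem:test}): if
$\Pf(H)$ is UmF and $1, x, y$ are distinct, then $\{1,x\}$ and $\{1,y\}$ occur
in \textit{every} factorization of their product. The case distinction on
orders and the appeal to Dedekind-finiteness disappear, and the two arguments
about units become one. The converse is an instance of a gluing lemma
(Lemma~\ref{lem:gluing}) in which units play no special role.

Several ingredients are not new. The set identities to which we apply the test
appear, up to left-right symmetry, in the proofs of
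\cite[Lemmas 3.4 and 3.5]{CT}, and Eq.~\eqref{eq:union} extends a formula from
the proof of \cite[Theorem 3.6]{CT}. Lemma~\ref{lem:least} is the standard fact
that a unique minimal element of a well-founded poset is its least element;
reasoning of this kind occurs, for another purpose, in the proof of
\cite[Corollary 4.3]{CT}. Our contribution is to base the whole proof on that
fact, through Lemmas~\ref{lem:test} and~\ref{lem:gluing}.

Section~\ref{sec:prelim} contains the definitions and the passage to least
factorizations. Section~\ref{sec:main} proves the main result,
Theorem~\ref{thm:main}, and Section~\ref{sec:breakable} recovers the
commutative classification by the same method. Citations serve only as
attributions: no proof below depends on an outside result.

\section{Irreducibles and least factorizations}
\label{sec:prelim}

Throughout, $H$ is an arbitrary monoid with identity $1$ and group of units
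$H^\times$. Submonoids contain $1$, and semigroups may be empty. For $x \in H$
we write
\[
[x] := \{1, x\}.
\]
Our terminology is that of \cite[Section 2]{CT}. The elementary facts preceding
Lemma~\ref{lem:least} are known; see \cite[Proposition 3.2]{AT},
\cite[Proposition 4.11]{Tr}, and \cite[Lemma 2.2]{CT}.

\subsection{Divisors and irreducibles}

In a monoid $M$, an element $x$ \evid{divides} $y$ if $y \in MxM$. The two are
\evid{associated} if also $y$ divides $x$, and otherwise $x$ is a \evid{proper
divisor} of $y$. A \evid{unit-divisor} is a divisor of the identity. An
\evid{irreducible} is a non-unit-divisor $a$ that is not the product of two
non-unit-divisors properly dividing $a$.

Since all members of $\Pf(H)$ contain $1$,
\begin{equation}\label{eq:contained}
\text{a product in } \Pf(H) \text{ contains each of its factors as a subset.}
\end{equation}
Thus associated sets are equal, and $\{1\}$ is the only unit-divisor. Moreover,
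if $X = YZ$ with $Y \ne X \ne Z$, then neither $Y$ nor $Z$ is $\{1\}$. So a set
$X \ne \{1\}$ is irreducible exactly when it is not a product, in $\Pf(H)$, of
two proper subsets. In particular, $[x]$ is irreducible whenever $x \ne 1$.
Induction on $|X|$ also shows that every $X \in \Pf(H)$ is a product of
irreducibles, with $\{1\}$ the empty product.

\subsection{Minimal and least factorizations}

A \evid{factorization} of $X \in \Pf(H)$ is a word
$A_1 \ast \cdots \ast A_n$ whose letters are irreducibles and whose product
$A_1 \cdots A_n$ is $X$. For words $\mathfrak a$ and $\mathfrak b$, write
$\mathfrak a \sqeq \mathfrak b$ if each letter occurs in $\mathfrak b$ at least
as often as in $\mathfrak a$. As associated sets are equal, this is the
preorder of \cite[Section 2.2]{CT}. The words are \evid{equivalent} if
$\mathfrak a \sqeq \mathfrak b \sqeq \mathfrak a$, that is, if they differ only
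in the order of their letters.

A factorization $\mathfrak a$ of $X$ is \evid{minimal} if every factorization
$\mathfrak b$ of $X$ with $\mathfrak b \sqeq \mathfrak a$ is equivalent to
$\mathfrak a$. We call it \evid{least} if $\mathfrak a \sqeq \mathfrak b$ for
every factorization $\mathfrak b$ of $X$. The monoid $\Pf(H)$ is \evid{UmF} if
any two minimal factorizations of the same set are equivalent. (The general
definition also asks that factorizations exist, which we have just checked.)

\begin{remark}\label{rem:submonoid}
Let $K$ be a submonoid of $H$ and let $X \in \Pf(K)$. By
Eq.~\eqref{eq:contained}, every expression of $X$ as a product in $\Pf(H)$ has
all its factors in $\Pf(K)$. Hence neither the irreducibility of $X$ nor its
set of factorizations depends on which of the two monoids we work in. In
particular, if $\Pf(H)$ is UmF, then so is $\Pf(K)$.
\end{remark}

\begin{lemma}\label{lem:least}
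$\Pf(H)$ is UmF if and only if each of its members has a least factorization.
\end{lemma}

\begin{proof}
Given a factorization $\mathfrak b$ of $X$, a shortest factorization
$\mathfrak a$ of $X$ with $\mathfrak a \sqeq \mathfrak b$ is minimal. So if the
minimal factorizations of $X$ are all equivalent, any one of them is least.
Conversely, if $X$ has a least factorization, then every minimal factorization
of $X$ is equivalent to it by definition.
\end{proof}

\section{Uniqueness of minimal factorizations in power monoids}
\label{sec:main}

The statement of the theorem uses the following notions from
\cite[Section 3]{CT}.

\begin{definition}\label{def:breakable}
A semigroup $S$ is \evid{almost-breakable} if $\{xy, yx\}$ meets $\{x,y\}$ for
all $x, y \in S$, and \evid{breakable} if $\{xy, yx\}$ is always contained in
$\{x,y\}$. A semigroup is the \evid{trivial ideal extension of $S$ by $G$} if
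it is the disjoint union of subsemigroups $S$ and $G$ with $gs = sg = s$ for
all $g \in G$ and $s \in S$.
\end{definition}

We need one lemma for each direction.

\begin{lemma}\label{lem:test}
Suppose that $\Pf(H)$ is UmF, and let $1, x, y \in H$ be pairwise distinct.
Then $[x]$ and $[y]$ both occur in every factorization of $[x][y]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:least}, $[x][y]$ has a least factorization $\mathfrak a$, and
$\mathfrak a \sqeq [x] \ast [y]$. Neither letter can be missing from
$\mathfrak a$, since its product contains the three elements $1, x, y$. As
$\mathfrak a$ is least, the claim follows.
\end{proof}

\begin{lemma}\label{lem:gluing}
Let $H$ be the trivial ideal extension of a subsemigroup $S$ by a submonoid
$G$, and put $K := S \cup \{1\}$. If $\Pf(G)$ and $\Pf(K)$ are UmF, then so is
$\Pf(H)$.
\end{lemma}

\begin{proof}
Since $gs = sg = s$ for $g \in G$ and $s \in S$, we have
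\begin{equation}\label{eq:union}
AB = BA = A \cup B, \qquad \text{for all } A \in \Pf(G) \text{ and } B \in \Pf(K).
\end{equation}
Thus $X = (X \cap G)(X \cap K)$ for each $X \in \Pf(H)$, and so every
irreducible lies in $\Pf(G)$ or in $\Pf(K)$.

Fix $X$, and let $\mathfrak a$ and $\mathfrak b$ be least factorizations of
$X \cap G$ and $X \cap K$ (Remark~\ref{rem:submonoid} and
Lemma~\ref{lem:least}). Then $\mathfrak a \ast \mathfrak b$ is a factorization
of $X$, and it suffices to show that it is least. Split an arbitrary
factorization $\mathfrak c$ of $X$ into the subword $\mathfrak a'$ of its
letters in $\Pf(G)$ and the subword $\mathfrak b'$ of its letters in $\Pf(K)$.
By Eq.~\eqref{eq:union}, the letters of $\mathfrak a'$ commute with those of
$\mathfrak b'$, and the products $A$ of $\mathfrak a'$ and $B$ of
$\mathfrak b'$ satisfy $X = AB = A \cup B$. As $G \cap K = \{1\}$, this forces
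$A = X \cap G$ and $B = X \cap K$. Hence $\mathfrak a \sqeq \mathfrak a'$ and
$\mathfrak b \sqeq \mathfrak b'$, which gives
$\mathfrak a \ast \mathfrak b \sqeq \mathfrak c$.
\end{proof}

\begin{theorem}[Cossu and Tringali {\cite[Theorem 3.6]{CT}}]\label{thm:main}
Let $H$ be a monoid, and put $S := H \setminus H^\times$. Then conditions
\ref{main:a} and \ref{main:b} are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main:a} $\Pf(H)$ is UmF.
\item\label{main:b} $S$ is an almost-breakable subsemigroup,
$|H^\times| \le 2$, $H$ is the trivial ideal extension of $S$ by $H^\times$,
and $\Pf(S \cup \{1\})$ is UmF.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{main:a} $\Rightarrow$ \ref{main:b}. We apply Lemma~\ref{lem:test} to
squares, to units, and to non-units.

\smallskip

\textsc{Squares.} Every $x \in H$ satisfies $x^2 \in \{1, x\}$. Otherwise
$1, x, x^2$ are distinct, and
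\[
[x][x^2] = \{1, x, x^2, x^3\} = [x][x][x]
\]
has a factorization without the letter $[x^2]$, contrary to
Lemma~\ref{lem:test}. So every unit has square $1$, and every non-unit is
idempotent. If $x, y \in S$, then $x(xy) = xy$ with $x \ne 1$, and thus $xy$ is
not a unit. Therefore $S$ is a subsemigroup, and $\Pf(S \cup \{1\})$ is UmF by
Remark~\ref{rem:submonoid}.

\smallskip

\textsc{Units.} Suppose that $u \ne 1$ is a unit, and let
$y \in H \setminus \{1, u\}$. Since $u^2 = 1$, we have $uy \ne 1 \ne yu$ and
\[
[u][y] = \{1, u, y, uy\} = [u][uy], \qquad
[y][u] = \{1, u, y, yu\} = [yu][u].
\]
By Lemma~\ref{lem:test}, $[y]$ occurs in both $[u] \ast [uy]$ and
$[yu] \ast [u]$. Hence $uy = yu = y$, which also shows that $y$ is not a unit.
So $H^\times = \{1, u\}$, and $H$ is the trivial ideal extension of $S$ by
$H^\times$. If instead $H^\times = \{1\}$, the last assertion is automatic.

\smallskip

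\textsc{Non-units.} Let $x, y \in S$ be distinct, and put $T := \{1, x, y\}$.
Since $x^2 = x$,
\[
[x][y] = \{1, x, y, xy\} = [x]T.
\]
The word $[x] \ast T$ lacks the letter $[y]$, so $T$ is not irreducible by
Lemma~\ref{lem:test}. It is thus a product of two sets taken from $\{1\}$,
$[x]$, $[y]$. These sets are idempotent, which leaves only $T = [x][y]$ or
$T = [y][x]$. Hence $xy$ or $yx$ belongs to $T \cap S = \{x,y\}$. As the case
$x = y$ is covered by idempotence, $S$ is almost-breakable.

\smallskip

\ref{main:b} $\Rightarrow$ \ref{main:a}. Since $|H^\times| \le 2$, the monoid
$\Pf(H^\times)$ has at most one irreducible. A shortest factorization of any of
its members is therefore least, so it is UmF. Now apply
Lemma~\ref{lem:gluing} with $G = H^\times$.
\end{proof}

\section{The breakable case}
\label{sec:breakable}

The condition on $\Pf(S \cup \{1\})$ in Theorem~\ref{thm:main} holds
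automatically when $S$ is breakable. This is \cite[Proposition 4.7]{CT}, which
is derived there from an analysis of almost-breakable monoids. Least
factorizations give it directly from an observation of Tringali and Yan
\cite[Examples 1.2(2)]{TY}, recalled in the first line of the proof.

\begin{proposition}\label{prop:breakable}
If $K$ is a breakable monoid, then $\Pf(K)$ is UmF.
\end{proposition}

\begin{proof}
Breakability and Eq.~\eqref{eq:contained} give $XY = X \cup Y$ for all
$X, Y \in \Pf(K)$. The irreducibles are thus the two-element members of
$\Pf(K)$, and a factorization of $X$ is a list of these with union $X$. Listing
$[x]$ once for each $x \in X \setminus \{1\}$ yields a least factorization.
\end{proof}

This recovers the classification in \cite[Theorem 4.8]{CT}.

\begin{corollary}
Let $H$ be a commutative monoid, and put $S := H \setminus H^\times$. Then
$\Pf(H)$ is UmF if and only if $|H^\times| \le 2$, $S$ is a breakable
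subsemigroup, and $H$ is the trivial ideal extension of $S$ by $H^\times$.
\end{corollary}

\begin{proof}
For commutative semigroups, the first two notions of
Definition~\ref{def:breakable} coincide. If $S$ is breakable, then so is
$S \cup \{1\}$, and Proposition~\ref{prop:breakable} makes the last condition
of Theorem~\ref{thm:main}\ref{main:b} redundant.
\end{proof}

\end{document}
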